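\documentclass[12pt,sort&compress]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\upshape\bfseries Remark}
\newtheorem{example}[theorem]{\upshape\bfseries Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{Prescribed Tangent Indicatrices and Geometric Interpolation\\
by Pythagorean Hodograph Curves of Any Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

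\begin{abstract}
  Jaklič, Kozak, Krajnc, Vitrih and Žagar conjectured in 2008 that a polynomial Pythagorean Hodograph (PH) curve of degree $n$ can interpolate up to $n+1$ points if the data obey natural restrictions. We prove this for every $n\ge3$. In the plane, prescribing the tangent indicatrix and a denominator with a single zero reduces the problem to one equation in one unknown. For odd $n$, any $n+1$ points on a short arc with non-zero curvature are interpolated with approximation order $n+1$. For even $n$, the same holds under an explicit sign condition, which circles satisfy and which cannot be dropped for quartics. In dimension three and higher, the maximal number of points is $n+1$ for odd $n$ but only $n$ for even $n$, and odd degree $n$ achieves approximation order at least $n$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Pythagorean-hodograph (PH) curves are polynomial curves whose speed is a polynomial as well. They were introduced in \cite{farouki90}, and their arc length and planar offsets can be evaluated exactly \cite{farouki08}. These benefits cost degrees of freedom. It is therefore a basic question how many data a PH curve of given degree can match, and how well it approximates the curve from which the data are taken.

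Schemes that prescribe derivatives need comparatively high degrees. Quintics match $C^1$ data \cite{farouki95}, and approximation order six was obtained with degree seven in the plane \cite{juettler01} and with degree nine in space \cite{sir07}. In \emph{geometric} interpolation \cite{deboor87} the parameterization is left free. This lowers the degree but leads to non-linear equations that need not have real solutions. For polynomial curves without the PH constraint, the expected number of interpolation points is the subject of a conjecture by Höllig and Koch \cite{hoellig96}. Its planar case was studied in \cite{brysiewicz21} and confirmed in \cite{kozak22}.

The corresponding problem for PH curves was posed by Jaklič, Kozak, Krajnc, Vitrih and Žagar \cite{jaklic08}. They showed that four planar points in convex position, subject to a bound on the angles, lie on a PH cubic, and that the approximation order is four. They conjectured that a PH curve of degree $n$ can interpolate up to $n+1$ points under natural restrictions on the data. Geometric interpolation by PH cubics is also treated in \cite{meek97,jaklic10} and, in any dimension, in \cite{jaklic12}. Quintics matching $G^2$ data at two points are the topic of \cite{jaklic14}. All results known to us that reach $n+1$ conditions concern one fixed low degree.

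Our starting point is an idea that Kalkan, Scharler, Schröcker and Šír \cite{kalkan22} developed in order to construct \emph{rational} PH curves. They prescribe the spherical part of a framing motion, and hence the tangent indicatrix, together with the denominator of the curve. The remaining conditions are linear, and they become triangular when expanded at a zero of the denominator. Linear families with fixed tangents go back to the dual representation in \cite{pottmann95}, and they were applied to interpolation by rational curves in \cite{schroecker23}.

We use this idea for \emph{polynomial} curves. If the denominator is the $n$-th power of a linear polynomial, a Möbius transformation of the parameter makes the curve polynomial of degree at most $n$. In the plane, the resulting linear family absorbs $n$ interpolation conditions. The position of the pole is one more unknown, and the last condition is governed by a univariate polynomial of degree $n-2$. This proves the conjecture, together with approximation order $n+1$ (Theorem~\ref{th:plane}). For odd $n$, the data only have to lie on a short arc with non-zero curvature. For even $n$, we require in addition that this polynomial changes sign. Some restriction of this kind is unavoidable, as quartics fail on every parabola (Example~\ref{ex:parabola}).

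The conjecture was made for planar data, but we also answer it in $\R^d$. Deforming a curve with the same simple indicatrix gives approximation order $n$ for all odd $n$ (Theorem~\ref{th:space-order}). A mapping degree shows that for odd $n$ any $n+1$ sufficiently flat points can be interpolated (Theorem~\ref{th:space-points}). For even $n$ and $d\ge3$, this is generically impossible. Theorem~\ref{th:main} gives the exact number of points for all $n\ge 3$ and $d\ge 2$.

Section~\ref{sec:preliminaries} fixes the notation and contains the upper bound on the number of points. In Section~\ref{sec:indicatrix} we set up the families with prescribed indicatrix. Existence of interpolants is proved in Section~\ref{sec:plane} for the plane and in Section~\ref{sec:space} for higher dimensions. Section~\ref{sec:examples} works out some low degree cases.

\section{Preliminaries}
\label{sec:preliminaries}

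We write $\R[t]_k$ and $\C[t]_k$ for the spaces of polynomials of degree at most $k$. Conjugation, real part and imaginary part act on the coefficients of a complex polynomial $a$, and $|a|^2=a\bar a$. If $k_1$, $k_2\in\R[t]_e$ are coprime and $\deg k_1=e$, then
\begin{equation}
  \label{eq:bezout}
  k_1\R[t]_e+k_2\R[t]_e=\R[t]_{2e},
\end{equation}
as one sees by first solving modulo $k_1$.

\begin{definition}
  A non-constant polynomial curve $\vec r\colon\R\to\R^d$ is called \emph{PH} if $|\vec r'|^2=\sigma^2$ for some $\sigma\in\R[t]$. If $\vec r'=\lambda\vec k$, where $\lambda\in\R[t]$ is monic and the components of $\vec k$ have no common factor, we call $\vec k$ the \emph{reduced hodograph}.
\end{definition}

Since $\lambda$ divides $\sigma$, we have $|\vec k|^2=\varsigma^2$ with $\varsigma\in\R[t]$. This polynomial has the degree of $\vec k$ and no real zero, so the degree of $\vec k$ is even. In particular, PH curves of degree less than three are straight, and we assume $n\ge3$ throughout. In the plane $\R^2=\C$, the PH hodographs are exactly the products $\lambda w^2$ with $\lambda\in\R[t]$ and $w\in\C[t]$, where $\re w$ and $\im w$ can be taken coprime \cite{farouki08}.

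We will use that the divided difference $[x_0,\ldots,x_k]G$ of a smooth function depends smoothly on the nodes, and on any parameters on which $G$ depends smoothly. If all nodes are zero, it is the Taylor coefficient of order $k$. Its norm is at most $\max|G^{(k)}|/k!$. All this follows from the Hermite--Genocchi formula.

By a \emph{smooth curve} we mean a regular $C^\infty$ curve which is closed or defined on a compact interval. Short subarcs are graphs of functions $g$ with values in $\R^{d-1}$.

\begin{definition}
  A \emph{graph arc} of a polynomial curve is its restriction to a compact interval on which the derivative of the first Cartesian coordinate has no zero. It is regular and is the graph of a smooth function $G$. It \emph{interpolates} the graph of $g$ at the nodes $x_0\le\cdots\le x_{N-1}$ if
  \begin{equation*}
    [x_0,\ldots,x_k](G-g)=0,\qquad k=0,\ldots,N-1.
  \end{equation*}
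\end{definition}

Repeated nodes are allowed. A node of multiplicity $k+1$ means $G^k$ contact, so the definition covers geometric Lagrange and Hermite interpolation. On an interval of length at most $h$ that contains the nodes, Newton's formula gives
\begin{equation}
  \label{eq:error}
  |G-g|\le\frac{h^N}{N!}\max\bigl|G^{(N)}-g^{(N)}\bigr|.
\end{equation}

The following dimension count limits what can be achieved.

\begin{lemma}
  \label{lem:dimension}
  Let $N\ge2$. Denote by $\mathcal D_e\subset(\R^d)^N$ the set of $N$-tuples of distinct points that lie on a PH curve of degree at most $n$ with reduced hodograph of degree $e$. This set is semi-algebraic. It is empty unless $e$ is even and $e\le n-1$, and its codimension is at least
  \begin{equation*}
    (d-1)(N-n-1)+(d-2)(n-1-e).
  \end{equation*}
\end{lemma}

\begin{proof}
  Consider the equation $|\vec k|^2-\varsigma^2=0$ on $\R[t]_e^{d+1}$ at a solution where $\vec k$ has degree $e$ and no common factor. A component of $\vec k$ of degree $e$ is coprime to a generic linear combination of all components. By \eqref{eq:bezout}, the differential of the equation maps onto $\R[t]_{2e}$. These solutions thus form a manifold of dimension $(d+1)(e+1)-(2e+1)=(d-1)e+d$.

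  The monic factor $\lambda$ adds at most $n-1-e$ dimensions, and the integration constant adds $d$. After an affine reparameterization, the first two points belong to $t=0$ and $t=1$, so the parameter values add $N-2$. The set $\mathcal D_e$ is a polynomial image of the semi-algebraic set of all these data, and such maps do not increase dimension \cite[Section~2.8]{bochnak98}. Hence $\dim\mathcal D_e\le(d-2)e+2d+n+N-3$, which is the claim.
\end{proof}

\section{PH Curves with a Prescribed Tangent Indicatrix}
\label{sec:indicatrix}

We begin in the plane. Following \cite{kalkan22}, we prescribe the tangent direction, here $(1+\ci v)^2$, and a denominator, here $(1-cv)^n$ with $c\in\R$.

\begin{lemma}
  \label{lem:family}
  Let $\xi$, $\eta$, $c\in\R$ and $\Lambda\in\R[v]_{n-3}\setminus\{0\}$. The substitution $v=t/(1+ct)$ turns
  \begin{equation}
    \label{eq:family}
    \vec r(v)=\xi+\ci\eta+\int_0^v\frac{\Lambda(s)}{(1-cs)^{n+1}}\,(1+\ci s)^2\,\dd s
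  \end{equation}
  into a polynomial PH curve of degree at most $n$.
\end{lemma}

\begin{proof}
  We have $1-cv=(1+ct)^{-1}$ and $\dd v/\dd t=(1+ct)^{-2}$. Therefore $\dd\vec r/\dd t=\lambda\,(1+ct+\ci t)^2$, where $\lambda=(1+ct)^{n-3}\Lambda\bigl(t/(1+ct)\bigr)\in\R[t]_{n-3}$.
\end{proof}

For fixed $c$, the curve \eqref{eq:family} depends linearly on the $n$ real parameters $\omega=(\xi,\eta,\Lambda)$. If $\Lambda(0)>0$ and $\xi$ is small, it has a graph arc over a neighbourhood of $x=0$. We denote the corresponding function by $G_{\omega,c}$.

The curve to be interpolated can be given the same indicatrix. Let $\vec f$ be a smooth planar curve with curvature $\kappa\ne0$, and fix a point on it. After a Euclidean motion or reflection, this point is the origin, the tangent angle $\theta$ vanishes there, and $\kappa>0$. With $v=\tan(\theta/2)$ as parameter,
\begin{equation}
  \label{eq:R}
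  \vec f'(v)=R(v)\,(1+\ci v)^2,\qquad R=\frac{2}{\kappa\,(1+v^2)^2}.
\end{equation}
Near the origin, $\vec f$ is the graph of a function $g$. We write $R_k$ and $g_k$ for the Taylor coefficients of $R$ and $g$ at zero.

\begin{definition}
  The \emph{pole polynomial} of $\vec f$ at the chosen point is the coefficient of $v^{n-2}$ in $(1-cv)^{n+1}R(v)$, that is,
  \begin{equation*}
    P_n(c)=\sum_{j=0}^{n-2}\binom{n+1}{j}R_{n-2-j}\,(-c)^j.
  \end{equation*}
\end{definition}

Since $R_0>0$, the degree of $P_n$ is exactly $n-2$. Let $\Lambda_c$ be the Taylor polynomial of degree $n-3$ of $(1-cv)^{n+1}R(v)$, and put $\omega_c=(0,0,\Lambda_c)$.

\begin{lemma}
  \label{lem:contact}
  For every $c\in\R$ we have
  \begin{equation}
    \label{eq:contact}
    G_{\omega_c,c}(x)-g(x)=\frac{2P_n(c)}{n(n-1)R_0^n}\,x^n+O(x^{n+1}).
  \end{equation}
  The map that sends $\omega$ to the Taylor coefficients of orders $0,\ldots,n-1$ of $G_{\omega,c}$ has an invertible differential at $\omega_c$.
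\end{lemma}

\begin{proof}
  Consider any curve $x(v)+\ci y(v)$ of the form \eqref{eq:R} through the origin, with graph function $G$ and slope $\mu(v)=2v/(1-v^2)$. Vary $R$ by $\dot R=\gamma v^k+O(v^{k+1})$, keeping the initial point fixed. Dots denote first variations. Then $\dot G(x(v))=\dot y-\mu\dot x$. Because of $\dot y'=\mu\dot x'$, the derivative of this expression with respect to $v$ is $-\mu'\dot x$. Using $\mu'(0)=2$, $\dot x=\gamma v^{k+1}/(k+1)+O(v^{k+2})$ and $x=R_0v+O(v^2)$, we find
  \begin{equation}
    \label{eq:variation}
    \dot G(x)=-\frac{2\gamma}{(k+1)(k+2)R_0^{k+2}}\,x^{k+2}+O(x^{k+3}).
  \end{equation}

  The function $\tilde R=\Lambda_c/(1-cv)^{n+1}$ satisfies $\tilde R-R=-P_n(c)v^{n-2}+O(v^{n-1})$. As $n\ge3$, the value $R_0$ is constant along the segment from $R$ to $\tilde R$. Integrating \eqref{eq:variation} along this segment gives \eqref{eq:contact}.

  At $\omega_c$, the derivatives of $G_{\omega,c}$ with respect to $\eta$ and $\xi$ are $1$ and $-G_{\omega_c,c}'=-2x/R_0+O(x^2)$. By \eqref{eq:variation}, the derivative with respect to the coefficient of $v^k$ in $\Lambda$ vanishes to order exactly $k+2$, for $k=0,\ldots,n-3$. The Jacobian matrix is therefore triangular with non-zero diagonal.
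\end{proof}

In higher dimensions, a fixed indicatrix of low degree cannot follow an arbitrary curve. It still provides a good point of departure. Let $n=2m+1$ and $d\ge3$, and define
\begin{equation*}
  \mathcal V=\bigl\{(p,q,\vec Y)\in\R[t]_{2m}\times\R[t]_{2m}\times\R[t]_n^{d-1} : |\vec Y'|^2=4pq\bigr\}.
\end{equation*}
For $V=(p,q,\vec Y)\in\mathcal V$ and $\delta\in\R$, put $X(t)=\int_0^t(p-\delta^2q)$. Then
\begin{equation}
  \label{eq:scaled-PH}
  X'^2+|\delta\vec Y'|^2=(p+\delta^2q)^2.
\end{equation}
If $X'(0)>0$, the curve $(X,\delta\vec Y)$ is thus PH, and $\vec Y=\Gamma_{V,\delta}\circ X$ near $t=0$ with a smooth function $\Gamma_{V,\delta}$. The case $\delta=0$ describes the limit of very flat curves. We denote by $T(V)\in(\R^{d-1})^n$ the Taylor coefficients of orders $0,\ldots,n-1$ of $\Gamma_{V,0}$, and by $\vec e_1$ the first unit vector of $\R^{d-1}$.

\begin{lemma}
  \label{lem:base-point}
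  There exists $V_*\in\mathcal V$ with $p(0)>0$ such that $\mathcal V$ is a smooth manifold near $V_*$, the map $T$ is a submersion at $V_*$, and $\Gamma_{V_*,0}(X)=X^2\vec e_1+O(X^n)$.
\end{lemma}

\begin{proof}
  We first use only two components of $\vec Y$ and combine them into $Y\in\C[t]_n$. For $a$, $b\in\C[t]_m$ and $Y_0\in\C$, the Hopf map representation \cite{farouki08}
  \begin{equation}
    \label{eq:hopf}
    p=|a|^2,\qquad q=|b|^2,\qquad Y=Y_0+\int_0^t2\bar ab
  \end{equation}
  gives a point of $\mathcal V$. With $\delta=0$, its graph function $\Gamma$ satisfies $\Gamma'(X(t))=2b/a$.

  Let $\lambda$ be the Taylor polynomial of degree $2m-2$ of $(1+t)^{-4}$. For $t\le0$, all its terms are non-negative and the first is $1$. For $t>0$, the Lagrange remainder shows $\lambda(t)>(1+t)^{-4}$. So $\lambda$ is positive on $\R$, and $\lambda=|\ell|^2$ for a polynomial $\ell$ of degree $m-1$ with all zeros in the open upper half-plane. In particular, $\ell$ and $\bar\ell$ are coprime. For $k\ge m-1$, the real linear map $Z\mapsto\im(\bar\ell Z)$ on $\C[t]_k$ therefore has the kernel $\ell\,\R[t]_{k-m+1}$. Counting dimensions, and replacing $Z$ by $\ci Z$ for the real part, we obtain
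  \begin{equation}
    \label{eq:onto}
    \im\bigl(\bar\ell\,\C[t]_k\bigr)=\re\bigl(\bar\ell\,\C[t]_k\bigr)=\R[t]_{k+m-1}.
  \end{equation}

  Now choose $a=(1+t)\ell$, $b=t\ell$ and $Y_0=0$. The hodograph $(X',Y')$ is the fixed direction field $\bigl((1+t)^2,2t(1+t)\bigr)$ times the multiplier $\lambda$. From $X'=(1+t)^{-2}+O(t^{2m-1})$ we get $X=b/a+O(t^{2m})$. Hence $\Gamma$ is real and $\Gamma(X)=X^2+O(X^n)$. A variation $(\dot a,\dot b)$ changes $\Gamma'$ by
  \begin{equation}
    \label{eq:linearization}
    \dot\Gamma'(X(t))=\frac{2\bar\ell Z}{(1+t)^2\lambda}-\Gamma''(X(t))\,\dot X,
    \qquad Z=(1+t)\dot b-t\dot a.
  \end{equation}
  We use three kinds of variations.
  \begin{enumerate}
  \item The polynomial $Z$ can be any element of $\C[t]_{m+1}$. The last term in \eqref{eq:linearization} is real. By \eqref{eq:onto}, the imaginary part of \eqref{eq:linearization} is arbitrary modulo $t^{2m+1}$.
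  \item For $(\dot a,\dot b)=(0,\ell)$, the expression \eqref{eq:linearization} equals $2/(1+t)$. It is real and has a non-zero constant term.
  \item For $(\dot a,\dot b)=((1+t)u,tu)$ with $u\in\C[t]_{m-1}$, only the multiplier changes. We have $Z=0$ and $\dot X'=2(1+t)^2\re(\bar\ell u)$. By \eqref{eq:onto} and $\Gamma''(0)\ne0$, the expression \eqref{eq:linearization} is real and, modulo $t^{2m}$, an arbitrary real series without constant term.
  \end{enumerate}
  Finally, $Y_0$ controls $\Gamma(0)$. Thus the first $n$ Taylor coefficients of $\Gamma$, together with the imaginary part of the coefficient of order $n$, define a submersion in the variables $(a,b,Y_0)$.

  Consequently there is a nearby triple $(a,b,Y_0)$ at which the first $n$ coefficients have the same values and still define a submersion, while the coefficient of order $n$ is not real. For this triple, $\im Y$ is a non-zero multiple of $t^n$. Let $V_*$ be the point \eqref{eq:hopf} that it defines, with the last $d-3$ components of $\vec Y$ equal to zero.

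  The differential of $|\vec Y'|^2-4pq$ at $V_*$ is $2\vec Y'\cdot\dot{\vec Y}'-4p\dot q-4q\dot p$. Since $t^{2m}$ and $p$ are coprime, it maps onto $\R[t]_{4m}$ by \eqref{eq:bezout}. Hence $\mathcal V$ is a manifold near $V_*$. Its tangent space contains all variations induced by \eqref{eq:hopf}, which control the first two components of $T$. It also contains all variations of the last $d-3$ components of $\vec Y$. These change the remaining components of $T$ arbitrarily and leave the first two unchanged. So $T$ is a submersion at $V_*$.
\end{proof}

\section{Existence of Planar Interpolants}
\label{sec:plane}

By Lemma~\ref{lem:contact}, each real zero of $P_n$ gives a PH curve that interpolates $\vec f$ at a node of multiplicity $n+1$. A change of sign of $P_n$ allows us to separate the nodes and to perturb the data. The zero need not be simple.

\begin{lemma}
  \label{lem:local}
  Assume that $P_n$ takes both signs. Then there exist $\rho$, $C>0$ and a neighbourhood $U$ of $z_0=(0,\ldots,0;g_0,\ldots,g_n)\in\R^{2n+2}$ with the following property. For each $z=(x_0,\ldots,x_n;\Delta_0,\ldots,\Delta_n)\in U$, some PH curve of degree at most $n$ has a graph arc $G\colon[-\rho,\rho]\to\R$ with $G''>0$, $|G^{(n+1)}|\le C$ and
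  \begin{equation}
    \label{eq:system}
    [x_0,\ldots,x_k]G=\Delta_k,\qquad k=0,\ldots,n.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $J$ be a compact interval at whose end points $P_n$ has opposite signs. The set $\{(\omega_c,c):c\in J\}$ has a compact neighbourhood on which $G_{\omega,c}$ is defined on a common interval $[-\rho,\rho]$, is smooth in all variables, and has a positive second derivative. Compactness provides the bound $C$.

  Insert $G=G_{\omega,c}$ into the equations \eqref{eq:system} with $k\le n-1$. For $z=z_0$, Lemma~\ref{lem:contact} says that $\omega_c$ is a solution and that the Jacobian with respect to $\omega$ is invertible there. The implicit function theorem gives local solutions. They agree on overlaps because they are unique near $\omega_c$. As $J$ is compact, we obtain a continuous solution $\omega(c,z)$ on $J\times U$ for some neighbourhood $U$ of $z_0$, with $\omega(c,z_0)=\omega_c$.

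  The remaining equation is $E(c,z)=0$, where
  \begin{equation*}
    E(c,z)=[x_0,\ldots,x_n]G_{\omega(c,z),c}-\Delta_n.
  \end{equation*}
  This function is continuous, and $E(c,z_0)$ is a positive constant times $P_n(c)$ by \eqref{eq:contact}. After shrinking $U$, the function $E(\cdot,z)$ has opposite signs at the end points of $J$ for all $z\in U$. Hence it has a zero, and Lemma~\ref{lem:family} provides the PH curve.
\end{proof}

\begin{lemma}
  \label{lem:sign}
  The polynomial $P_n$ takes both signs if $n$ is odd. If $\vec f$ is a circle, it takes both signs for every $n\ge3$.
\end{lemma}

\begin{proof}
  The first claim follows from $\deg P_n=n-2$. For a circle, $R$ is a positive multiple of $\varphi(v)=(1+v^2)^{-2}$. With $u=c+(1+c^2)v/(1-cv)$ we have $1+u^2=(1+c^2)(1+v^2)/(1-cv)^2$, and therefore
  \begin{equation*}
    (1-cv)^{n+1}\varphi(v)=(1+c^2)^2(1-cv)^{n-3}\varphi(u).
  \end{equation*}
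  Expand $\varphi(u)$ in powers of $u-c$. The powers up to $n-3$ contribute a polynomial in $v$ of degree at most $n-3$. Hence $P_n(c)$ is a positive multiple of $(1+c^2)^n\varphi^{(n-2)}(c)$. The function $\varphi^{(n-2)}$ is not identically zero and its integral over $\R$ vanishes, so it takes both signs.
\end{proof}

\begin{theorem}
  \label{th:plane}
  Let $n\ge3$, and let $\vec f$ be a smooth planar curve whose curvature has no zero. If $n$ is even, assume that at each point of $\vec f$ the pole polynomial $P_n$ takes a negative value. Then there exist $h_0$, $C>0$ such that any $n+1$ points, counted with multiplicities, on a subarc of length $h\le h_0$ are interpolated by a regular convex arc of a PH curve of degree at most $n$. The Hausdorff distance between the two arcs is at most $Ch^{n+1}$.
\end{theorem}

\begin{proof}
  At each point of $\vec f$, the polynomial $P_n$ takes both signs. For odd $n$ this is Lemma~\ref{lem:sign}, and for even $n$ the leading coefficient is positive. Fix a point and use the coordinates of Section~\ref{sec:indicatrix}. If the subarc lies in a sufficiently small neighbourhood of this point, then its nodes $x_i$ and the numbers $\Delta_k=[x_0,\ldots,x_k]g$ define an element of $U$. Lemma~\ref{lem:local} gives the interpolant, and \eqref{eq:error} gives the estimate. Finitely many such neighbourhoods cover $\vec f$, and every sufficiently short subarc lies in one of them.
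\end{proof}

\begin{remark}
  For $n=2m+1$, take the two end points of each subarc with multiplicity $m+1$. Theorem~\ref{th:plane} then yields $G^m$ PH splines of degree $2m+1$ and approximation order $2m+2$, constructed segment by segment. Obtaining a real solution from an odd number of complex ones is an idea that is also used in \cite{brysiewicz21} for unconstrained polynomial curves.
\end{remark}

For $n=4$ we have $P_4(c)=10R_0c^2-5R_1c+R_2$. It takes a negative value precisely if $4RR''<5R'^2$ at the given point. This condition is sharp up to the case of equality.

\begin{theorem}
  \label{th:quartic}
  Let $\vec f$ be the graph of a function $g$ with $g''>0$, parameterized as in \eqref{eq:R} over a subinterval of $(-1,1)$. If $4RR''>5R'^2$ on this interval, then no PH curve of degree at most four has a graph arc over the $x$-axis that contains five distinct points of $\vec f$.
\end{theorem}

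\begin{proof}
  Suppose that there is such an arc, with graph function $G$, and orient it by increasing $x$. Write its hodograph as $\lambda w^2$, where $w_1=\re w$ and $w_2=\im w$ are coprime. The arc is not straight, so $\deg w=1$ and $\deg\lambda\le1$. On the arc, $\lambda(w_1^2-w_2^2)>0$. Replacing $(\lambda,w)$ by $(-\lambda,\ci w)$ if necessary, we may assume $|w_2|<|w_1|$ there.

  Thus $v=w_2/w_1$ is a Möbius transformation of $t$ with values in $(-1,1)$. Let $\beta\in\R[v]_1$ be the denominator of its inverse. It has no zero on the arc. As functions of $v$, both $\beta w_1$ and $\beta^2\,\dd t/\dd v$ are constant, and $\beta\lambda$ is a polynomial of degree at most one. So the arc has the form \eqref{eq:R} with $\tilde R=\Lambda/\beta^5$ in place of $R$, where $\deg\Lambda\le1$.

  By Rolle's theorem, $G'-g'$ has four zeros. Equal slopes mean equal values of $v$. The first coordinates of the two curves, as functions of $v$, therefore agree at four distinct values. Their difference has the derivative $(\tilde R-R)(1-v^2)$. Hence $\Lambda-\beta^5R$ has three zeros, and
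  \begin{equation*}
    (\beta^5R)''=\beta^3\bigl(R''\beta^2+10R'\beta\beta'+20R\beta'^2\bigr)
  \end{equation*}
  has a zero between them. This is impossible, because the quadratic form in $(\beta,\beta')$ is positive definite when $4RR''>5R'^2$.
\end{proof}

\section{Existence of Interpolants in Higher Dimensions}
\label{sec:space}

In this section $n=2m+1$ is odd, except in Theorem~\ref{th:main}. We first transfer Lemma~\ref{lem:base-point} from the flat limit to arbitrary curves.

\begin{theorem}
  \label{th:space-order}
  Let $n\ge3$ be odd and $d\ge3$. Let $\vec f$ be a smooth curve in $\R^d$ whose curvature has no zero. Then there exist $h_0$, $C>0$ such that any $n$ points, counted with multiplicities, on a subarc of length $h\le h_0$ are interpolated by a regular arc of a PH curve of degree at most $n$. The Hausdorff distance between the two arcs is at most $Ch^n$.
\end{theorem}

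\begin{proof}
  Consider the equations
  \begin{equation}
    \label{eq:space-system}
    [X_0,\ldots,X_k]\Gamma_{V,\delta}=\Delta_k,\qquad k=0,\ldots,n-1,
  \end{equation}
  for $V\in\mathcal V$. They are solved by $V_*$ if $\delta=0$, all nodes are zero, and the $\Delta_k$ are the Taylor coefficients of $X^2\vec e_1$. By Lemma~\ref{lem:base-point} and the implicit function theorem, they have a solution for all $(\delta;X_i;\Delta_k)$ in an open neighbourhood $U$ of these values. We may assume that the functions $\Gamma_{V,\delta}$ obtained in this way are defined on a common interval around zero and have uniformly bounded $n$-th derivatives.

  Fix a point of $\vec f$ as origin, and take the tangent and the principal normal as the first two axes. Then $\vec f$ is locally the graph of $g(x)=g_2x^2\vec e_1+O(x^3)$ with $g_2>0$. For $\eps>0$ put
  \begin{equation*}
    \delta=g_2\eps,\qquad g_\eps(X)=\frac{g(\eps X)}{\eps\delta}.
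  \end{equation*}
  As $\eps\to0$, the Taylor coefficients of $g_\eps$ tend to those of $X^2\vec e_1$. Fix $\eps$ so small that $\delta$, the zero nodes and the first $n$ of these coefficients define an element of $U$. If the nodes $x_i$ are close enough to zero, then $\delta$, $X_i=x_i/\eps$ and $\Delta_k=[X_0,\ldots,X_k]g_\eps$ define an element of $U$ as well.

  Let $V$ solve \eqref{eq:space-system} for these data. By \eqref{eq:scaled-PH}, the curve $\eps\,(X,\delta\vec Y)$ is PH. Its graph function $G(x)=\eps\delta\,\Gamma_{V,\delta}(x/\eps)$ interpolates $g$ at the nodes $x_i$. Since $\eps$ is fixed, $G^{(n)}$ is uniformly bounded and \eqref{eq:error} applies. A finite cover of $\vec f$ completes the proof as in Theorem~\ref{th:plane}.
\end{proof}

To reach $n+1$ points we use the Brouwer degree, a tool that has served in geometric interpolation before, for instance in \cite{kozak22}. We need its homotopy invariance and product formula on oriented manifolds, and the fact that a map of non-zero degree has a zero \cite{outerelo09}. The next two lemmas prepare the argument. The symbol $\|\cdot\|$ denotes the $L^2$ norm on $[0,1]$.

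\begin{lemma}
  \label{lem:spectral}
  There is a continuous map $S\colon\R[t]_{2m}^{d-1}\to\C[t]_{2m}$ with $|S(\vec u)|^2=|\vec u|^2$ for all $\vec u$.
\end{lemma}

\begin{proof}
  Put $S(0)=0$. For $\vec u\ne0$, the non-negative polynomial $|\vec u|^2$ can be written uniquely as $|S(\vec u)|^2$, where $S(\vec u)$ has no zero in the open lower half-plane and a positive value at $-\ci$. Note that $\|S(\vec u)\|=\|\vec u\|$. If $\vec u_j\to\vec u$, the sequence $S(\vec u_j)$ is therefore bounded. By Hurwitz's theorem, each of its limit points satisfies the conditions that define $S(\vec u)$.
\end{proof}

Let $\mathcal M$ be the set of pairs $(a,b)\in\C[t]_m^2$ with $a\ne0$, modulo $(a,b)\sim(\zeta a,\zeta^{-1}b)$ for $\zeta\in\C\setminus\{0\}$. It is a holomorphic vector bundle over the complex projective space of dimension $m$, and so a complex manifold of dimension $2m+1$. Since a product of non-zero polynomials is non-zero, compactness of the unit spheres gives a constant $K_1$, depending only on $n$, with
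\begin{equation}
  \label{eq:product}
  \|a\|\,\|b\|\le K_1\|2ab\|.
\end{equation}

\begin{lemma}
  \label{lem:degree}
  The map $\pi\colon\mathcal M\to\C[t]_{2m}$, $[a,b]\mapsto2ab$, is proper and has degree $\binom{2m}{m}$.
\end{lemma}

\begin{proof}
  Properness follows from \eqref{eq:product} by choosing representatives with $\|a\|=1$. By Sard's theorem, some regular value has $2m$ distinct zeros. Its preimages correspond to the choices of $m$ of these zeros for $a$. All of them count positively because $\pi$ is holomorphic.
\end{proof}

Consider now points $(x_i,\vec y_i)\in\R\times\R^{d-1}$, $i=0,\ldots,n$, with increasing first coordinates. Similarities preserve PH curves, so we may normalize $0=x_0<\cdots<x_n=1$. We measure the \emph{flatness} of the data by the divided differences
\begin{equation*}
  \eps=\max_{1\le k\le n}\bigl|[x_0,\ldots,x_k]\vec y\bigr|.
\end{equation*}
For distinct points on a subarc of length $h$ of a smooth curve, with the $x$-axis along a tangent of the subarc, we have $\eps=O(h)$. This holds for any spacing and without assumptions on the curvature.

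\begin{theorem}
  \label{th:space-points}
  For every odd $n\ge3$ there exist $\eps_n$, $C_n>0$ with the following property. In any dimension $d\ge2$, normalized data of flatness $\eps<\eps_n$ admit a PH curve $\vec r$ of degree at most $n$ and parameters $0=t_0<\cdots<t_n=1$ such that $\vec r(t_i)=(x_i,\vec y_i)$ for all $i$. The length of $\vec r$ over $[0,1]$ is at most $1+C_n\eps^2$.
\end{theorem}

\begin{proof}
  Each class $z\in\mathcal M$ has a representative with $\|a\|^2-\|b\|^2=1$, which is unique up to a factor $\zeta$ of modulus one. With this representative we define
  \begin{equation*}
    X_z(t)=\int_0^t\bigl(|a|^2-|b|^2\bigr).
  \end{equation*}
  This polynomial depends continuously on $z$ and satisfies $X_z(0)=0$ and $X_z(1)=1$. Let
  \begin{equation*}
    \mathcal B=\{z\in\mathcal M:\|\pi(z)\|\le1\},\qquad
    \Sigma=\{\vec t:0=t_0\le t_1\le\cdots\le t_n=1\}.
  \end{equation*}
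  The set $\mathcal B$ is compact by Lemma~\ref{lem:degree}, and $\Sigma$ is a simplex in $\R^{n-1}$.

  Let $\vec g(x)=\sum_{j=0}^n\vec g_jx^j$ be the polynomial with $\vec g(x_i)=\vec y_i$. Newton's formula shows that $\vec g_1,\ldots,\vec g_n$ are bounded by $\eps$ times a constant depending only on $n$. Denote by $I_{\vec t}$ the operator of Hermite interpolation at the nodes $\vec t\in\Sigma$ by polynomials of degree at most $n$, and put
  \begin{equation*}
    \vec Y_{z,\vec t}=I_{\vec t}(\vec g\circ X_z)=\vec g_0+\sum_{j=1}^n\vec g_j\,I_{\vec t}(X_z^j).
  \end{equation*}
  The polynomials $I_{\vec t}(X_z^j)$ are independent of the data and are continuous on the compact set $\mathcal B\times\Sigma$. Hence $\|\vec Y_{z,\vec t}'\|\le K_2\eps$ on this set, where $K_2>0$ depends only on $n$. We choose $\eps_n=1/K_2$.

  For $s\in[0,1]$, define $H_s\colon\mathcal B\times\Sigma\to\C[t]_{2m}\times\R^{n-1}$ by
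  \begin{equation*}
    H_s(z,\vec t)=\Bigl(\pi(z)-s\,S(\vec Y_{z,\vec t}'),\ \bigl(sX_z(t_i)+(1-s)t_i-x_i\bigr)_{i=1}^{n-1}\Bigr).
  \end{equation*}
  This homotopy has no zero on the boundary. If $\|\pi(z)\|=1$, the first component is non-zero because $K_2\eps<1$. If the second component vanishes, then $sX_z(t_i)+(1-s)t_i=x_i$ for all $i$, including $i=0$ and $i=n$. Since the $x_i$ are distinct, so are the $t_i$, and $\vec t$ is an interior point of $\Sigma$.

  The map $H_0$ is the product of $\pi$ and a translation that vanishes at an interior point of $\Sigma$. By Lemma~\ref{lem:degree}, its degree over zero is $\binom{2m}{m}\ne0$. Hence $H_1$ has a zero $(z,\vec t)$, and the $t_i$ are strictly increasing.

  The curve $\vec r=(X_z,\vec Y_{z,\vec t})$ has degree at most $n$ and satisfies $\vec r(t_i)=(x_i,\vec g(x_i))=(x_i,\vec y_i)$. From $2ab=S(\vec Y_{z,\vec t}')$ we obtain
  \begin{equation*}
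    |\vec r'|^2=\bigl(|a|^2-|b|^2\bigr)^2+4|a|^2|b|^2=\bigl(|a|^2+|b|^2\bigr)^2,
  \end{equation*}
  so $\vec r$ is PH. Its length over $[0,1]$ is $\|a\|^2+\|b\|^2=(1+4\|a\|^2\|b\|^2)^{1/2}$. By \eqref{eq:product}, this is at most $1+2(K_1K_2\eps)^2$.
\end{proof}

We can now state exactly how many points of general data a PH curve can interpolate.

\begin{theorem}
  \label{th:main}
  For $n\ge3$, $d\ge2$ and $N\ge2$, the following statements are equivalent:
  \begin{enumerate}
  \item There is a non-empty open set of $N$-tuples of points in $\R^d$, each of which lies on a PH curve of degree at most $n$.
  \item There is a non-empty open set of $N$-tuples of points in $\R^d$, each of which lies, in the given order, on a regular arc of such a curve.
  \item We have $N\le n$, or else $N=n+1$ and at least one of the following holds: $d=2$, or $n$ is odd.
  \end{enumerate}
\end{theorem}

\begin{proof}
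  The second statement implies the first. Suppose that the third fails. Then either $N\ge n+2$, or $N=n+1$, $d\ge3$ and $n$ is even. In the latter case, every even $e\le n-1$ satisfies $e\le n-2$. In both cases, all sets $\mathcal D_e$ have positive codimension by Lemma~\ref{lem:dimension}, so the first statement fails.

  It remains to derive the second statement from the third. It suffices to treat the largest admissible $N$, since points can be omitted. If $d=2$, apply Lemma~\ref{lem:local} to a circle, as permitted by Lemma~\ref{lem:sign}. For strictly increasing nodes, the passage from points to nodes and divided differences is a homeomorphism. Thus $U$ provides the required open set.

  If $d\ge3$ and $n$ is odd, the data which after normalization have flatness less than $\eps_n$ form a non-empty open set. Remove from it the closures of the sets $\mathcal D_e$ with $e<n-1$. They are nowhere dense by Lemma~\ref{lem:dimension}. For the remaining data, the interpolant of Theorem~\ref{th:space-points} has a reduced hodograph of degree $n-1$. It is therefore regular on all of $\R$. If $d\ge3$ and $n$ is even, we apply this to the degree $n-1$.
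\end{proof}

\section{Examples and Observations}
\label{sec:examples}

The pole polynomial can be read off from a few derivatives of the curvature. We evaluate it in some low degrees and compare the outcome with the literature.

\begin{example}
  For $n=3$ we have $P_3(c)=R_1-4R_0c$, with the single zero $c=R_1/(4R_0)$. The polynomial $\Lambda$ is constant, and \eqref{eq:family} is a Tschirnhausen cubic. Theorem~\ref{th:plane} gives back the approximation order four of \cite{meek97,jaklic08}. For this degree, \cite{jaklic08} is more precise because it provides an explicit bound on the angles of the data polygon.
\end{example}

\begin{example}
  For the unit circle $x^2+y^2-2y=0$ we have $R=2(1+v^2)^{-2}$, and therefore
  \begin{equation*}
    P_4(c)=20c^2-4,\qquad P_5(c)=-40c^3+24c.
  \end{equation*}
  The zeros $c=\pm1/\sqrt5$ of $P_4$ give two PH quartics that meet the circle with multiplicity at least five. The zero $c=0$ of $P_5$ gives $\Lambda=2-4v^2$ and the quintic
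  \begin{equation*}
    \vec r(t)=\bigl(2t-2t^3+\tfrac45t^5,\ 2t^2-2t^4\bigr),\qquad
    \sigma=(2-4t^2)(1+t^2).
  \end{equation*}
  Substituting it into the equation of the circle yields $-\frac45t^6+\frac45t^8+\frac{16}{25}t^{10}$, in agreement with Lemma~\ref{lem:contact}. The curve has cusps at $t=\pm1/\sqrt2$, away from the point of contact.
\end{example}

\begin{remark}
  For $n>3$, the hodographs of the curves \eqref{eq:family} generally have a non-constant real factor. Interpolation schemes often exclude such factors. In the plane, however, they cost no degrees of freedom, and they are what makes all parameters but one linear. For $d\ge3$ they do cost degrees of freedom, by Lemma~\ref{lem:dimension}. This is why Lemma~\ref{lem:base-point} deforms the starting curve until the factor has disappeared.
\end{remark}

\begin{example}
  \label{ex:parabola}
  For the parabola $y=x^2$ we find $x=v/(1-v^2)$ and $R=(1+v^2)/(1-v^2)^3$ on $(-1,1)$. A direct computation gives
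  \begin{equation*}
    4RR''-5R'^2=\frac{16\,(2-v^2+2v^4)}{(1-v^4)^2}\,R^2>0.
  \end{equation*}
  By Theorem~\ref{th:quartic}, no graph arc over the $x$-axis of a PH quartic contains five points of this parabola, however close together they are. Convexity and small angles, which suffice for cubics, thus do not guarantee such an interpolant for quartics. In contrast, any six points on a sufficiently short subarc of a bounded piece of the parabola lie on a graph arc of a PH curve of degree at most five.
\end{example}

\section{Conclusion}

We have proved the conjecture of \cite{jaklic08} in every degree $n\ge3$ and determined the maximal number of interpolation points in every dimension. In the plane, the method of \cite{kalkan22} leaves the position of one pole as the only unknown that is not handled by a triangular system. The resulting interpolants have approximation order $n+1$. In higher dimensions, a curve with the same simple indicatrix can be deformed to give order $n$ for all odd $n$.

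Two refinements are not settled here. For even $n\ge6$, we do not know whether planar PH curves with an indicatrix of higher degree make the sign condition in Theorem~\ref{th:plane} superfluous. For $d\ge3$, Theorem~\ref{th:space-points} interpolates $n+1$ points but does not control the higher derivatives of the interpolant. Whether the order $n$ of Theorem~\ref{th:space-order} can be raised to $n+1$ for all odd $n$ remains open.

\end{document}
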